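# The Onsager–Machlup functional of the SLE loop measure at every curve of finite Loewner energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carfagnini and Wang identified the Loewner energy as the Onsager–Machlup functional of the SLE$_\kappa$ loop measure, $\kappa\le4$, at analytic curves. We prove this at every curve of finite energy, that is, on the whole Weil–Petersson class. The result follows from a non-asymptotic estimate, uniform in the curve, whose error term has the optimal order. The main new tool is decay of correlations for the SLE loop confined to a thin annulus.

## 1. Introduction

Fix $\kappa\in(0,4]$ and put $\mathbf c=(6-\kappa)(3\kappa-8)/(2\kappa)$. Let $\mu^\kappa$ be Zhan's SLE$_\kappa$ loop measure on the sphere [Z2], and let $I^L$ be the Loewner energy [RW, W1]. For an annulus $A$, write
$$M(A)=\mu^\kappa\{\text{non-contractible simple loops in }A\}.$$
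Let $\mathbb A_\varepsilon=\{e^{-\varepsilon}<|z|<e^{\varepsilon}\}$.

### Known results

Carfagnini and Wang [CW] proved that if $f$ is conformal near $S^1$, so that $\gamma=f(S^1)$ is analytic, then
$$\lim_{\varepsilon\to0}\frac{M(f(\mathbb A_\varepsilon))}{M(\mathbb A_\varepsilon)}=\exp\Big(\frac{\mathbf c}{24}I^L(\gamma)\Big).\tag{1.1}$$
Fan [Fa1] obtained chordal, radial and multiple analogues, again for conformal images of a reference curve. Weil–Petersson regularity has been reached for a different question, the quasi-invariance of the SLE welding law [FS, Fa2]. The densities obtained there are defined almost everywhere and do not give the mass of small neighbourhoods of a prescribed curve. I know of no version of (1.1) for non-analytic curves.

### New results

By Bishop's theorem [Bi], the constant-speed parametrization of a curve of finite energy lies in $H^{3/2}$.

**Theorem 1.** *Let $\gamma\subset\mathbb C$ be any Jordan curve with $I^L(\gamma)<\infty$. Let $\gamma(\theta)=\sum c_ne^{in\theta}$ be its constant-speed parametrization, or any injective parametrization with $\sum|n|^3|c_n|^2<\infty$ and $0<m_1\le|\gamma'|\le m_2$ a.e. Put*
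$$f_\varepsilon(z)=\sum_{|n|\le1/\varepsilon}c_nz^n .$$
*For small $\varepsilon$, the map $f_\varepsilon$ is conformal on $\mathbb A_{3\varepsilon}$, the curve $\gamma$ is a non-contractible loop in $f_\varepsilon(\mathbb A_\varepsilon)$, and*
$$\{\operatorname{dist}(\cdot,\gamma)<(m_1-o(1))\varepsilon\}\subset f_\varepsilon(\mathbb A_\varepsilon)\subset\{\operatorname{dist}(\cdot,\gamma)<(m_2+o(1))\varepsilon\}.\tag{1.2}$$
*Moreover,*
$$\lim_{\varepsilon\to0}\frac{M(f_\varepsilon(\mathbb A_\varepsilon))}{M(\mathbb A_\varepsilon)}=\exp\Big(\frac{\mathbf c}{24}I^L(\gamma)\Big).$$

As in [CW], the neighbourhoods are conformal images of $\mathbb A_\varepsilon$. For constant speed, they lie between two Euclidean tubes whose widths have ratio tending to $1$.

For a quasiconformal homeomorphism $\Phi$ of the sphere with Beltrami coefficient $\nu$, put
$$\mathcal R_\varepsilon(\Phi)=\varepsilon\int_{\mathbb C}\frac{|\nu|^2}{(1-|\nu|^2)^2}\,\frac{d^2z}{|z|^2\,\big|\log|z|\big|^3}.$$

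**Theorem 2.** *For every $R_0<\infty$ there are $C,\varepsilon_0>0$, depending only on $\kappa$ and $R_0$, with the following property. If $\varepsilon\le\varepsilon_0$, $\Phi$ is conformal on $\mathbb A_{3\varepsilon}$, and $\mathcal R_\varepsilon(\Phi)\le R_0$, then*
$$\Big|\log\frac{M(\Phi(\mathbb A_\varepsilon))}{M(\mathbb A_\varepsilon)}-\frac{\mathbf c}{24}I^L(\Phi(S^1))\Big|\le C\,\mathcal R_\varepsilon(\Phi).$$

Write $\|\nu\|_*=\|\nu\|_\infty+\big(\int_{\mathbb C}|\nu|^2(1-|z|^2)^{-2}d^2z\big)^{1/2}$.

**Corollary 3.** *Let $\Phi_\varepsilon$ be quasiconformal on the sphere and conformal on $\mathbb A_{3\varepsilon}$, with Beltrami coefficient $\nu_\varepsilon$. Put $\Theta_\varepsilon=M(\Phi_\varepsilon(\mathbb A_\varepsilon))/M(\mathbb A_\varepsilon)$.*

*(i) Suppose that $\Phi_0$ is quasiconformal with coefficient $\nu_0$, that $\|\nu_0\|_*<\infty$, and that $\|\nu_\varepsilon-\nu_0\|_*\to0$. Then $\Theta_\varepsilon\to\exp(\frac{\mathbf c}{24}I^L(\Phi_0(S^1)))$.*

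*(ii) Suppose that $\Phi_\varepsilon|_{S^1}$ converges uniformly to a Jordan curve of infinite energy and that $\mathcal R_\varepsilon(\Phi_\varepsilon)$ stays bounded. Then $\Theta_\varepsilon\to0$ for $\kappa<8/3$, and $\Theta_\varepsilon\to\infty$ for $\kappa>8/3$.*

Formula (1.1) is the case $\Phi_\varepsilon\equiv\Phi_0$ of (i). In that case $\mathcal R_\varepsilon$ is a constant times $\varepsilon$. The next result gives the exact rate in (1.1), and so shows that the error in Theorem 2 has the optimal order.

**Theorem 4.** *Let $\kappa\ne8/3$, and let $f$ be conformal near $S^1$ and not Möbius. Then there are $c,C>0$ such that, for small $\varepsilon$,*
$$c\,\varepsilon\le\frac{24}{\mathbf c}\log\frac{M(f(\mathbb A_\varepsilon))}{M(\mathbb A_\varepsilon)}-I^L(f(S^1))\le C\varepsilon .$$

### Method

In [CW], a Radon–Nikodym derivative converges uniformly on the neighbourhoods. In our setting its logarithm contains a centred linear term whose deterministic bound is only $O(\sqrt{\mathcal R_\varepsilon/\varepsilon})$. We must show that this term cancels under the conditioned measure. The same obstacle arises for Wiener measure at general Cameron–Martin paths, where Gaussian inequalities remove it [SZ]. Here we prove a mixing estimate instead.

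Several ideas are borrowed. The determinant formula for loop masses follows Dubédat [D2]. A splitting into a linear term and a uniformly bounded quadratic term also appears in [Fa2]. Lemma 6.1 is modelled on Lawler's separation lemma [La] and the box method of Bass and Burdzy [BB]. Lemma 6.4 is a Doeblin coupling of the kind used for one-dimensional Gibbs measures.

## 2. Setting and quoted results

Put $L=2\pi/\varepsilon$, always assumed large. Through $z\mapsto e^{i\varepsilon z}$, identify the sphere with the compactified cylinder $\mathbb C/L\mathbb Z$, and write $z=x+iy$. Then $\mathbb A_\varepsilon$ becomes $S=\{|y|<1\}$. Except in Section 4, distances are measured on this cylinder.

Let $\mathcal O$ be the set of non-contractible simple loops in $S$. It has finite positive mass (see [Z2, BJ, CW]). Let $\mathbb P$ be the normalized restriction of $\mu^\kappa$ to $\mathcal O$. It is invariant under horizontal translations and under $z\mapsto-z$.

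For an interval $I\subset\mathbb R/L\mathbb Z$, a set *lies over* $I$ if it is contained in $I\times\mathbb R$. Two sets *agree over* $I$ if their intersections with $I\times\mathbb R$ coincide.

We use the following known facts.

**(F1) Restriction** ([Z2], [W2, Thm 4.1], [CW, §§2–3]). Let $\Phi$ be conformal on $A=\{|y|<2\}$, and let $\Lambda^*$ be the normalized Brownian loop measure of [FL]. Put $F(\eta)=\Lambda^*(\eta,A^c)-\Lambda^*(\Phi(\eta),\Phi(A)^c)$. Then, with $\eta_0=\{y=0\}$,
$$M(\Phi(S))/M(S)=\mathbb E\,e^{\mathbf cF/2},\qquad F(\eta_0)=I^L(\Phi(\eta_0))/12 .$$

**(F2) Rooted loops** ([Z2, Thms 4.1–4.2]). Let $\mathcal M_\eta$ be the Minkowski content measure, which is finite and positive on subarcs. Then $\mu^\kappa(d\eta)\mathcal M_\eta(dz)=\mu_z(d\eta)\,d^2z$. Under the rooted measure $\mu_z$, the part of the loop after a nontrivial stopping time is chordal SLE$_\kappa$ to $z$ in the complement of the past. Chordal SLE$_\kappa$ is reversible [Z1].

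**(F3) Unforced crossings** ([KS, Prop. 2.6 and proof of Thm 1.10]). Consider chordal SLE$_\kappa$ in $(D,a,b)$, a path $\chi$ from $a$ to $b$ in $D$, and an annulus of radii $\rho<R$ whose inner circle meets $\partial D$. The probability that the SLE crosses the annulus within a component of its intersection with $D$ that is disjoint from $\chi$ tends to $0$ as $R/\rho\to\infty$, uniformly in all the data. We apply this only to annuli of bounded radius on the cylinder, where the exponential map has bounded distortion.

**(F4) Support** ([MW, Lemma 2.3]). Fix a simple arc from $0$ into $\mathbb H$ and $\epsilon>0$. With positive probability, chordal SLE$_\kappa$ comes within $\epsilon$ of the end of the arc before leaving the $\epsilon$-neighbourhood of the arc.

**(F5) Change of domain** ([LSW], [D1, Prop. 3]). Consider chordal SLEs from a common starting point in simply connected domains $D,D'$ that agree in a neighbourhood of that point. On initial segments $\beta$ in this neighbourhood, the density of the second law with respect to the first is
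$$\Big(\frac{H(D'\setminus\beta)H(D)}{H(D\setminus\beta)H(D')}\Big)^{\frac{6-\kappa}{2\kappa}}e^{\mathcal L(\beta)},\qquad\mathcal L(\beta)=\tfrac{\mathbf c}2\big[m_D(\beta,D\setminus D')-m_{D'}(\beta,D'\setminus D)\big].$$
Here $H$ is the boundary Poisson kernel between the tip and the target, and $m_D(K,K')$ is the mass of Brownian loops in $D$ that hit both $K$ and $K'$. The ratio of the kernels $H$ is the limit of the same ratio of Green's functions. If the domains also agree near a common target, the density on complete curves $\xi$ in a common simply connected subdomain is a constant times $e^{\mathcal L(\xi)}$.

**(F6) Loop masses** (see [D2, §2]). For closed sets at positive distance,
$$m_D(K,K')=\sum_{k\ge1}\tfrac1k\operatorname{tr}T^k=-\log\det(1-T).$$
Here $T$ is the kernel of Brownian motion in $D$ started on $K$, run until it hits $K'$, and then run until it returns to $K$.

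The probabilistic core of the paper is the following statement, proved in Sections 5 and 6.

**Proposition 2.1.** *Let $X_x(\eta)$ be measurable on $(\mathbb R/L\mathbb Z)\times\mathcal O$, with $|X_x|\le1$. Suppose that for $d\ge1$,*
$$|X_x(\eta)-X_x(\eta')|\le d^{-7/4}\quad\text{whenever }\eta,\eta'\text{ agree over }[x-d,x+d].\tag{2.1}$$
*Let $U=\int\psi(x)X_x\,dx$ with $\|\psi\|_2\le A_0$. Then*
$$0\le\log\mathbb E\,e^{U-\mathbb EU}\le C(\kappa,A_0)\,\|\psi\|_2^2 .$$

## 3. Proof of Theorem 2

Write $\mathcal R=\mathcal R_\varepsilon(\Phi)$. We treat the upper side of the cylinder; the lower side is symmetric. Let $\Gamma=\{y=2\}$ and $\Pi=\{y>2\}$. Operators act on $L^2(\Gamma,dx)$, and $\|\cdot\|_1$ is the trace norm.

### Step 1. The change of Dirichlet energy

For functions $v$ on $\Pi$,
$$\int_{\Phi(\Pi)}|\nabla(v\circ\Phi^{-1})|^2=\int_\Pi\langle\mathsf A\nabla v,\nabla v\rangle,$$
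where $\mathsf A$ is symmetric with eigenvalues $\big(\frac{1+|\nu|}{1-|\nu|}\big)^{\pm1}$. Thus $\mathsf A^{\pm1}=(1+q)\mathrm{Id}\pm\mathsf B$, where $\mathsf B$ is traceless, $|\mathsf B|=2|\nu|/(1-|\nu|^2)$, and $0\le q\le|\mathsf B|^2/2$. The matrix $\mathsf B$ vanishes for $y<3$, and
$$\int_\Pi|\mathsf B|^2y^{-3}\le4\mathcal R.$$

Identify $u\in H^{1/2}(\Gamma)$ with its harmonic extension to $\Pi$. Define
$$\langle Vu,u\rangle=\min_{v|_\Gamma=u}\int_\Pi\langle\mathsf A\nabla v,\nabla v\rangle-\int_\Pi|\nabla u|^2,\qquad\langle V_1u,u\rangle=\int_\Pi\langle\mathsf B\nabla u,\nabla u\rangle .$$
For an upper bound on the minimum, take $v=u$. For a lower bound, use
$$\langle\mathsf A\nabla v,\nabla v\rangle\ge2\nabla v\cdot\nabla u-\langle\mathsf A^{-1}\nabla u,\nabla u\rangle,\qquad\int\nabla v\cdot\nabla u=\int|\nabla u|^2.$$
The two bounds give
$$|\langle(V-V_1)u,u\rangle|\le\int_\Pi q|\nabla u|^2.\tag{3.1}$$

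The Poisson kernel $P_x(z)$ of $\Pi$ at $x+2i$ satisfies $|\nabla P_x(z)|\le C|z-x|^{-2}$ for $y\ge3$. So the positive form on the right of (3.1) has trace at most $C\int qy^{-3}$, and
$$\|V-V_1\|_1\le C\mathcal R.\tag{3.2}$$
Likewise $\|V_1\|_1\le C\int|\mathsf B|y^{-3}<\infty$.

The kernel of $V_1$ is bounded by $C\int|\mathsf B||z-x|^{-2}|z-x'|^{-2}d^2z$. The larger of the two distances is at least $c(1+|x-x'|)$. Hence
$$|V_1(x,x')|\le C\,\frac{\psi(x)+\psi(x')}{(1+|x-x'|)^{3/4}},\qquad\psi(x):=\int_\Pi\frac{|\mathsf B(z)|}{|z-x|^{13/4}}\,d^2z.\tag{3.3}$$
The Young and Cauchy–Schwarz inequalities give
$$\|V_1\|_{HS}\le C\|\psi\|_2\le C\int_3^\infty\|\mathsf B(\cdot+iy)\|_2\,y^{-9/4}dy\le C\sqrt{\mathcal R}.\tag{3.4}$$

### Step 2. A determinant formula

For $\eta\in\mathcal O$, let $D_\eta$ be the domain above $\eta$. Let $G_\eta$ be its Green's function, normalized by $-\Delta G=\delta$ and restricted to $\Gamma\times\Gamma$. Let $G^\Phi_\eta$ be the same object for $\Phi(D_\eta)$, pulled back by $\Phi$. Write $G_*$ and $G_*^\Phi$ when $\eta$ is replaced by $\{y=1\}$.

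The quadratic form of $G_\eta^{-1}$ assigns to $u$ the least Dirichlet energy of an extension of $u$ vanishing on $\eta$. Since $\Phi$ is conformal between $\eta$ and $\Gamma$,
$$(G^\Phi_\eta)^{-1}=G_\eta^{-1}+V,\qquad(G_*^\Phi)^{-1}=G_*^{-1}+V .$$

Let $m^\Phi(\eta)$ be the mass of Brownian loops in $\Phi(D_\eta)$ that hit both $\Phi(\Gamma)$ and $\Phi(\{y=1\})$. Let $T^\Phi$ be the corresponding kernel in (F6). The strong Markov property gives $G_\eta^\Phi=G_*^\Phi+T^\Phi G^\Phi_\eta$. Therefore
$$1-T^\Phi=G_*^\Phi(G_\eta^\Phi)^{-1}=(1+G_*V)^{-1}(1-T^{\rm id})(1+G_\eta V),$$
and so
$$m^\Phi(\eta)-m^{\rm id}(\eta)=\log\det(1+G_*V)-\log\det(1+G_\eta V).$$

A loop that avoids $\Phi(\eta)$ stays on one side of it. Marking the two sides by $\pm$, we get
$$\Lambda^*(\Phi(\overline S),\Phi(A)^c)-\Lambda^*(\Phi(\eta),\Phi(A)^c)=m_+^\Phi(\eta)+m_-^\Phi(\eta).$$
Consequently
$$F(\eta)-F(\eta_0)=\sum_\pm\big[\log\det(1+G^\pm_{\eta_0}V^\pm)-\log\det(1+G^\pm_\eta V^\pm)\big].\tag{3.5}$$

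The energy above $\Gamma$ has Fourier multiplier $|k|$. The energy below $\Gamma$ is at least that obtained by replacing $\eta$ with $\{y=-1\}$, which has multiplier $|k|\coth3|k|\ge\max(|k|,1/3)$. Hence $\|G_\eta\|\le3$ and $V\ge-\frac12G_\eta^{-1}$.

So the eigenvalues of $G_\eta^{1/2}VG_\eta^{1/2}$ lie in $[-\frac12,\infty)$, where $|\log(1+t)-t|\le t^2$. With (3.2), (3.4) and $\mathcal R\le R_0$, this gives, uniformly in $\eta\in\mathcal O$,
$$\log\det(1+G_\eta V)=\operatorname{tr}(G_\eta V_1)+O(\mathcal R).\tag{3.6}$$

### Step 3. The linear term

The harmonic extensions of $\cos kx$ and $\sin kx$ have orthogonal gradients of equal length, and $\mathsf B$ is traceless. So $V_1$ has trace zero on the span of these two functions. Both $G_{\eta_0}$ and $\mathbb EG_\eta$ are even Fourier multipliers. Hence
$$\operatorname{tr}(G_{\eta_0}V_1)=\mathbb E\operatorname{tr}(G_\eta V_1)=0.\tag{3.7}$$

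We may assume $\mathsf B\not\equiv0$, so that $\psi>0$. By symmetry of the kernels,
$$\operatorname{tr}(G_\eta V_1)=\int\psi(x)X_x(\eta)\,dx,\qquad X_x(\eta)=\int\frac{2V_1(x,x')}{\psi(x)+\psi(x')}\,G_\eta(x,x')\,dx' .$$
Let $G^\flat\ge G_\eta$ be the Green's function of $\{y>-1\}$. Its integral over $\Gamma$ is at most $3$, and $G^\flat(z,z')\le C|z-z'|^{-2}$ at heights at most $2$. By (3.3), $|X_x|\le C$.

Suppose that $\eta,\eta'$ agree over $[x-d,x+d]$. Let $E$ be the part of $\overline S$ at horizontal distance at least $d$ from $x$. Brownian motion from $x+2i$, killed on $\{y=-1\}$, hits $E$ with probability at most $C/d$. If $Z$ is the hitting point, then
$$|G_\eta-G_{\eta'}|(x,x')\le\mathbf E\big[G^\flat(Z,x'+2i);\ E\text{ is hit}\big].$$
By (3.3), the points with $|x'-x|\ge d/2$ contribute at most $Cd^{-1}d^{-3/4}$ to $|X_x(\eta)-X_x(\eta')|$. The remaining points contribute at most $Cd^{-2}$. So $X/C$ satisfies (2.1).

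### Step 4. Conclusion

By (3.5)–(3.7),
$$\tfrac{\mathbf c}2F=\tfrac{\mathbf c}2F(\eta_0)+U+O(\mathcal R),\qquad U=-\tfrac{\mathbf c}2\sum_\pm\operatorname{tr}(G_\eta^\pm V_1^\pm),\qquad\mathbb EU=0.$$
The function $U$ has the form required in Proposition 2.1, with coefficient $C(\psi^++\psi^-)$. By (3.4), $0\le\log\mathbb Ee^U\le C\mathcal R$. Now apply (F1). ∎

## 4. Proofs of Corollary 3 and Theorem 1

Here we use coordinates $z=e^{i\zeta}$ with $\zeta=\theta+is$.

**Proof of Corollary 3.** (i) Since $\nu_\varepsilon$ vanishes for $|s|<3\varepsilon$,
$$\mathcal R_\varepsilon(\Phi_\varepsilon)\le C\varepsilon+C\|\nu_\varepsilon-\nu_0\|_*^2+C\int_{|s|<1}|\nu_0|^2\min\Big(1,\frac\varepsilon{|s|}\Big)\frac{d\theta\,ds}{s^2}\longrightarrow0 .$$
The welding of $\Phi_\varepsilon(S^1)$ is $h_+\circ h_-^{-1}$, where $h_\pm$ are the boundary values of the normalized quasiconformal self-maps of the two discs with coefficient $\nu_\varepsilon$. We use three facts from [TT, Sh, W1]:

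- the projection from Beltrami coefficients, with the norm $\|\cdot\|_*$, to the Weil–Petersson Teichmüller space is continuous;
- this space is a topological group;
- $I^L$ is continuous on it.

They give $I^L(\Phi_\varepsilon(S^1))\to I^L(\Phi_0(S^1))$. Now apply Theorem 2.

(ii) After a Möbius map, the limit curve is bounded. By [W1], the normalized interior and exterior Riemann maps $f,g$ of a curve satisfy
$$I^L=\frac1\pi\int_{|z|<1}\Big|\frac{f''}{f'}\Big|^2+\frac1\pi\int_{|z|>1}\Big|\frac{g''}{g'}\Big|^2+4\log\Big|\frac{f'(0)}{g'(\infty)}\Big|.$$
Carathéodory's kernel theorem and Fatou's lemma give $I^L(\Phi_\varepsilon(S^1))\to\infty$. Now apply Theorem 2. ∎

**Proof of Theorem 1.** Put $g_\rho(\theta)=f_\rho(e^{i\theta})$ and
$$\tau(\rho)=\rho\sum_{|n|\le4/\rho}n^2|c_n|+\rho^{-1}\sum_{|n|>1/\rho}|c_n| .$$
By Cauchy–Schwarz, $\tau(\rho)\le C(\sum|n|^3|c_n|^2)^{1/2}$. Approximating $\gamma$ by trigonometric polynomials then shows that $\tau(\rho)\to0$ as $\rho\to0$.

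We have $|\gamma-g_\rho|\le\rho\tau(\rho)$ and $|g_\rho''|\le\tau(\rho)/\rho$. By Parseval,
$$\frac1\rho\int_\theta^{\theta+\rho}|\gamma'-g_\rho'|^2\le2\pi\sum_{|n|>1/\rho}|n|^3|c_n|^2\to0 .$$
Hence $m_1-o(1)\le|g_\rho'|\le m_2+o(1)$, uniformly in $\theta$.

Fix a smooth $\chi$ equal to $1$ on $[-3,3]$ and supported in $[-4,4]$. For $\varepsilon\ge0$, set
$$\Psi_\varepsilon(\zeta)=\sum_{|n|\le1/\varepsilon}c_ne^{in\zeta}\chi(ns).$$
Then $\Psi_\varepsilon=f_\varepsilon(e^{i\zeta})$ for $|s|\le3\varepsilon$, and $\Psi_\varepsilon=\Psi_0$ for $|s|\ge4\varepsilon$. Also $\Psi_\varepsilon\to\Psi_0$ uniformly. With $\rho=\max(\varepsilon,|s|)$, comparing coefficients gives
$$\partial_\theta\Psi_\varepsilon=g_\rho'(\theta)+O(\tau(\rho)),\qquad\bar\partial\Psi_\varepsilon=\frac i2\sum_{|n|\le1/\varepsilon}nc_ne^{in\zeta}\chi'(ns)=O(\tau(\rho)).\tag{4.1}$$
So, as $\rho\to0$, the derivative $D\Psi_\varepsilon$ has positive determinant and singular values in $[m_1-o(1),m_2+o(1)]$.

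Suppose that a smooth map $\Psi$ has singular values in $[m,m']$ on a disc $B(\zeta,R)$. Lifting radial segments gives a $1/m$-Lipschitz inverse branch $B(\Psi(\zeta),mR)\to B(\zeta,R)$. Hence $\Psi$ is bi-Lipschitz on $B(\zeta,mR/m')$. We use this twice, with $\zeta$ real.

First take $R=\varepsilon$. Since $|\gamma-g_\varepsilon|=o(\varepsilon)$, we obtain (1.2), and the linear homotopy from $\gamma$ to $g_\varepsilon$ stays in $f_\varepsilon(\mathbb A_\varepsilon)$.

Next take $R$ small and fixed. The maps $\Psi_\varepsilon$, and their limit $\Psi_0$, are uniformly bi-Lipschitz on discs of a fixed radius centred on the real axis. Since $\gamma$ is injective, there is $s_0>0$ such that $\Psi_\varepsilon$ is injective on $\{|s|\le2s_0\}$, modulo $2\pi$, for all small $\varepsilon\ge0$.

Extend $\Psi_0$ from $\{|s|\le s_0\}$ to a homeomorphism $\Phi_0$ of the sphere, using diffeomorphisms of the two complementary closed discs. The same diffeomorphisms extend $\Psi_\varepsilon$ to a quasiconformal map $\Phi_\varepsilon$, equal to $f_\varepsilon$ on $\mathbb A_{3\varepsilon}$. By (4.1) and Parseval, for $|s|\le s_0$ and small $\varepsilon\ge0$,
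$$\int|\nu_\varepsilon|^2d\theta\le C\sum_{3\le|ns|\le4}n^2|c_n|^2=:m(s),\qquad\int\frac{m(s)}{s^2}ds\le C\sum|n|^3|c_n|^2<\infty .$$
Thus $\|\nu_0\|_*<\infty$. The difference $\nu_\varepsilon-\nu_0$ is supported in $\{|s|\le4\varepsilon\}$, so the last display and (4.1) give $\|\nu_\varepsilon-\nu_0\|_*\to0$. Corollary 3(i) finishes the proof. ∎

**Example.** The $C^1$ curve $e^{i\theta}+\frac1{10}\sum_{k\ge1}2^{-3k/2}e^{i2^k\theta}$ has infinite energy, because its Riemann map has $f''/f'\notin L^2$. For it, $\tau(\rho)\to0$, $g_\rho'\to\gamma'$ uniformly, and $m(s)\le C|s|$. So the construction above still gives neighbourhoods of the curve, with $\mathcal R_\varepsilon$ bounded, and Corollary 3(ii) applies.

## 5. SLE across a gap

In Sections 5 and 6, constants depend only on $\kappa$ and $A_0$. We write $\asymp$ for equality up to such constants.

A *crossing* of $J=[u,v]$, where $v-u<L$, is a simple arc in $J\times(-1,1)$ that joins the two vertical sides and meets them only at its endpoints. The letter $\omega$ always denotes a crossing with $v-u\ge L/2$, oriented from left to right. We use the following notation.

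- The *gap* of $\omega$ is $(v,u+L)$. It is *short* if its length lies in $[20,30]$.
- The *tips* are $a$, on the line $x=v$, and $b$, on the line $x=u+L$.
- $\delta_+=1-|\operatorname{Im}a|$ and $\delta_-=1-|\operatorname{Im}b|$.
- $\bar\omega\in\mathcal O$ is $\omega$ closed by the straight segment across the gap.
- $P_\omega$ is the law of chordal SLE$_\kappa$, denoted $\xi$, from $a$ to $b$ in the complement of $\omega$ in the sphere.

Let $\lambda_J=\int\sum_{\omega\subset\eta}\delta_\omega\,\mu^\kappa(d\eta)$, where the sum is over the crossings of $J$ contained in $\eta$.

**Lemma 5.1.** *For measurable $f\ge0$,*
$$\int\sum_{\omega\subset\eta}f(\omega,\eta)\,\mu^\kappa(d\eta)=\int E_\omega f(\omega,\omega\cup\xi)\,\lambda_J(d\omega).$$

*Proof.* Let $\omega_z$ be the crossing containing $z$, if there is one. By (F2), the left side is the integral of $f(\omega_z,\eta)/\mathcal M_\eta(\omega_z)$ against $\mu_z(d\eta)\,d^2z$. Under $\mu_z$, run the loop forwards until it exits the rectangle, and then backwards from $z$ until it exits the rectangle. This decides whether $\omega_z$ exists and reveals it. By (F2), the remainder has law $P_{\omega_z}$. Finally, $\mathcal M_\eta(\omega_z)$ depends only on $\omega_z$. ∎

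Run $\xi$ until it exits $(u,v+t)\times(-1,1)$. If it exits through the right side, it extends $\omega$ to a crossing $\omega^{+t}$ of $[u,v+t]$. Put
$$T_+^tf(\omega)=E_\omega[f(\omega^{+t});\ \omega^{+t}\text{ exists}].$$
Define $T_-^t$ in the same way at the tip $b$, using the reversal of $\xi$. Every crossing of $[u,v+t]$ begins with exactly one crossing of $[u,v]$. So Lemma 5.1 gives
$$\lambda_{[u,v+t]}(f)=\lambda_{[u,v]}(T_+^tf),\tag{5.1}$$
and similarly for $T_-$. All statements below about one tip also hold for the other, by symmetry.

**Lemma 5.2 (steering).** *There are $K\ge10$ and $c>0$ with the following property. Let $\omega$ have gap length $g$, let $Kt\le\min(g,1)$, and let $s\in[-1,1]$. With $P_\omega$-probability at least $c$, the curve $\xi$ hits the line $x=v+t$ before leaving $B(a,Kt)$, and it first does so within $t/10$ of $a+t(1+is)$.*

*Proof.* Otherwise there are counterexamples with $K=n$, $c=1/n$ and $s_n\to s$. Rescale so that $a=0$ and $t=1$. The complement $D_n$ of the crossing contains the right half of $B(0,n)$, and the crossing joins $0$ to $\partial B(0,n)$.

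Let $\chi$ run horizontally from $0$ to $n/2$ and then straight to $b$. For $\rho<n/2$, let $\sigma_\rho$ be the component of $D_n\cap\{|z|=\rho\}$ containing the point $\rho$. It is crossed exactly once by $\chi$, so it separates $a$ from $b$. Let $\varphi_n:(D_n,a,b)\to(\mathbb H,0,\infty)$ be conformal with $|\varphi_n(1)|=1$.

With probability bounded below, Brownian motion from $1+i$ travels counterclockwise in $\{1<|z|<2\}$ to argument $7\pi/4$ without meeting $\chi$. It then hits the crossing before it hits $\chi$. The same holds clockwise from $1-i$. By Harnack's inequality, both boundary arcs between $a$ and $b$ have harmonic measure bounded below from the point $1$. So $\varphi_n(1)$ stays in a compact subset of $\mathbb H$.

The extremal distance between $\sigma_\rho$ and $\sigma_{\rho'}$ is at least $\frac1{2\pi}\log(\rho'/\rho)$. By Ahlfors' distortion theorem,
$$\inf_{\sigma_{\rho'}}|\varphi_n|\Big/\sup_{\sigma_\rho}|\varphi_n|\to\infty\quad\text{as }\rho'/\rho\to\infty,\text{ uniformly in }n.\tag{5.2}$$
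So a subsequence of $\varphi_n$ converges on the right half-plane to a univalent map $\varphi$ into $\mathbb H$, which tends to $0$ at $0$ and to $\infty$ at $\infty$.

Let $\Sigma$ be the image under $\varphi$ of the segment $[0,2+2is]$. Choose $\epsilon>0$ so small that:

- every $z$ with $\operatorname{Re}z=1$ and $\operatorname{dist}(\varphi(z),\Sigma)\le2\epsilon$ lies within $1/20$ of $1+is$;
- $B(\varphi(2+2is),2\epsilon)\subset\varphi(B(2+2is,1/2))$.

The event in (F4), for the curve $\varphi_n(\xi)$ and the arc $\Sigma$, has a probability $c_1>0$ independent of $n$. By (5.2), there is a fixed $\rho$ such that $\xi$ does not hit $\sigma_\rho$ during this event.

For $R<n/2$, the components of $D_n\cap\{\rho<|z|<R\}$ on the same side of $\sigma_\rho$ as $a$ are disjoint from $\chi$. By (F3), we can fix $R$ such that $\xi$ leaves $B(0,R)$ before hitting $\sigma_\rho$ with probability at most $c_1/2$.

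Finally, $\varphi_n\to\varphi$ uniformly on $\{\operatorname{Re}z=1,\ |z|\le R\}$. So for large $n$ the required event has probability at least $c_1/2$, a contradiction. ∎

**Lemma 5.3.** *There are $\vartheta<1$ and $p<\infty$ such that the following hold for every $\omega$ with a short gap.*

*(a) If $\delta_+\le h\le1$, then $T_+^{2h}1(\omega)\le\vartheta$.*

*(b) With probability at least $c\,\delta_+^p\delta_-^p$, the curve $\xi$ stays in $S$, stays within horizontal distance $1$ of the gap, and meets both lines $y=\pm1/2$.*

*(c) The probability that $\xi$ reaches horizontal distance $n$ from the centre of the gap before leaving $S$ is at most $Ce^{-cn}$.*

*Proof.* (a) Apply Lemma 5.2 up to $\lceil2K\rceil$ times with $t=2h/\lceil2K\rceil$, steering towards the nearer side of $S$. The total vertical displacement would exceed $h$, so the curve leaves $S$.

(b) While $\delta_+<1/2$, apply Lemma 5.2 with $t=\delta_+/(2K)$, steering towards $y=0$. Each step stays in $S$ and multiplies $\delta_+$ by at least $1+0.9/(2K)$. This takes $O(1+\log(1/\delta_+))$ steps and advances the tip by less than $1$. Do the same at $b$. This stage succeeds with probability at least $c\,\delta_+^p\delta_-^p$.

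Fix a small $\rho$. A bounded number of steps with $t=\rho/(4K)$ takes the tip $a$ across both lines $y=\pm1/2$ and then into $B(b,\rho)$, without leaving $S$. Apply (F3) with $\chi$ the segment between the tips. For small $\rho$, the remainder stays in $B(b,1/4)$ with probability at least $1/2$.

(c) Centre the gap at $0$ and fix a large $R$. Suppose that $\xi$ has just reached $|x|=jR$ inside $S$, where $j\ge1$ and $(j+1)R\le L/2$. Following $\xi$ back and then following the segment across the gap, we find a path $\chi$ from the tip to $b$ in the remaining domain that lies in $\{|x|\le jR+1\}$.

To reach $|x|=(j+1)R$ inside $S$, the curve must cross one of the annuli of radii $2$ and $R/2$ centred at $\pm(j+1)R$. These annuli are disjoint from $\chi$, and their inner circles meet $\omega$. By (F3), the conditional probability of such a crossing is at most $1/2$. Iterate in $j$. ∎

**Lemma 5.4 (comparison).** *Let $I,I'$ be intervals at distance $\ell\ge10$, and let $\omega,\omega'$ agree outside $I$.*

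*(i) Suppose that their gaps coincide and lie in $I'$. On complete curves $\xi\subset I'\times(-1,1)$, the function $\log(dP_{\omega'}/dP_\omega)$ has oscillation at most $C\ell^{-2}$.*

*(ii) Suppose that they share one tip, lying over $I'$, and that their other tips lie over $I$. Consider extensions $\beta$ at the common tip that lie over $I'$ and for which $\omega\cup\beta$ and $\omega'\cup\beta$ have short gaps. On these, $\log(dP_{\omega'}/dP_\omega)(\beta)$ has oscillation at most $C$. If $\omega$ and $\omega'$ also have short gaps, its absolute value is at most $C$.*

*Proof.* Call a Brownian loop *linking* if it hits both $I\times[-1,1]$ and $I'\times[-1,1]$. We begin with two bounds.

*Linking loops that avoid a given $\eta\in\mathcal O$ have mass at most $C\ell^{-2}$.* Such loops lie in $\{y>-2\}$ or in $\{y<2\}$. In either half-cylinder, take two boxes of the form $[j,j+1]\times[-1,1]$ at distance $d\ge8$. The probability of hitting one from the other is at most $\min(Cd^{-2},1-c)$. By Harnack's inequality, the hitting distributions from different points of a box are comparable. So (F6) bounds the mass of loops hitting both boxes by $Cd^{-4}$. Now sum over pairs of boxes.

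*Linking loops that avoid a crossing with a short gap have mass at most $C$.* By the first bound, it suffices to consider loops that hit the closing segment. Take the circles of radii $40$ and $80$ about the centre of the gap. Loops of diameter at least $1$ inside the larger circle have bounded mass. The remaining loops hit both circles. The hitting kernels between the circles have bounded densities. They have total mass at most $1-c$ by Beurling's estimate, since the crossing joins the circles. So (F6) again gives a bounded mass.

Write $m_\omega(\xi,\omega')$ for the mass of loops that avoid $\omega$ and hit both $\xi$ and $\omega'$. For two curves $\xi,\xi'$ over $I'$,
$$m_\omega(\xi,\omega')-m_\omega(\xi',\omega')\le\text{mass of linking loops avoiding }\omega\cup\xi' .$$
The same holds with $\omega$ and $\omega'$ exchanged. With (F5), this proves (i). It also bounds the oscillation of $\mathcal L(\beta)$ in (ii). If $\omega,\omega'$ have short gaps, the second bound gives $|\mathcal L(\beta)|\le C$ directly.

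It remains to control the Poisson kernels in (ii). For a crossing with a short gap, let $G$ be the Green's function of its complement. Let $e_+(t)$ be the probability that Brownian motion from $a+t$ exits $B(a,3)$ before hitting the crossing. Define $e_-(t)$ in the same way from $b-t$. We claim that
$$G(a+t,b-t)\asymp e_+(t)\,e_-(t),\qquad0<t<1.\tag{5.3}$$

Apply the strong Markov property in both variables. On $\partial B(a,3)\times\partial B(b,3)$ we have $G\le C$, by Beurling's estimate. We have $G\ge c$ on the product of the two semicircles facing the gap, since these are at distance at least $1$ from the crossing and are joined through the gap.

Now take a surviving path from $a+t$ that exits through the left semicircle, and reflect its last excursion from the vertical line through $a$. This operation preserves measure and gives a surviving path that exits through the right semicircle. So at least half of $e_+(t)$ comes from the right semicircle. The same argument applies at $b$, and (5.3) follows.

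Each factor in (5.3) depends only on the crossing within distance $3$ of one tip. These factors cancel in
$$\frac{H(\omega'\cup\beta)\,H(\omega\cup\beta')}{H(\omega\cup\beta)\,H(\omega'\cup\beta')},$$
where $H(\cdot)$ refers to the complementary domain. This ratio is therefore bounded above and below. If $\omega,\omega'$ have short gaps, we may also take $\beta'=\emptyset$. ∎

## 6. Proof of Proposition 2.1

Let $\mathbb P^U$ be the probability measure proportional to $e^U\mathbb P$. We shall prove that, uniformly in $L$ and $U$,
$$|\operatorname{Cov}_{\mathbb P^U}(X_x,X_{x'})|\le C(1+|x-x'|)^{-9/8}.\tag{6.1}$$
This suffices. Applied to $tU$, it gives $\operatorname{Var}_{\mathbb P^{tU}}(U)\le C\|\psi\|_2^2$ for $0\le t\le1$, by Young's inequality. Moreover,
$$\log\mathbb Ee^{U-\mathbb EU}=\int_0^1(1-t)\operatorname{Var}_{\mathbb P^{tU}}(U)\,dt .$$

By (2.1) and Cauchy–Schwarz, $U$ has two properties.

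**(U1)** If $\eta,\eta'$ agree outside an interval of length $n\ge1$, then $|U(\eta)-U(\eta')|\le C\sqrt n$.

**(U2)** Let $I,I'$ be intervals with disjoint interiors, at distance $\ell\ge0$. Suppose that $\eta_{0j},\eta_{1j}$ agree outside $I$ and that $\eta_{i0},\eta_{i1}$ agree outside $I'$, for $i,j\in\{0,1\}$. Then
$$|U(\eta_{00})-U(\eta_{01})-U(\eta_{10})+U(\eta_{11})|\le C(1+\ell)^{-5/4}.$$

For (U2), note that the corresponding difference of $X_x$ is at most $C\max(1,\operatorname{dist}(x,I),\operatorname{dist}(x,I'))^{-7/4}$. This function has $L^2$ norm $O((1+\ell)^{-5/4})$.

Put $w(\omega)=e^{U(\bar\omega)}$. Suppose that the gap is short both before and after an extension. Then (U1) and Lemma 5.3(c) bound the second moment of $w(\omega^{+t})/w(\omega)$. So, for any event $E$ on which $\omega^{+t}$ exists,
$$E_\omega[w(\omega^{+t});E]\le Cw(\omega)P_\omega(E)^{1/2}.\tag{6.2}$$

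### Separation and backtracking

**Lemma 6.1 (separation).** *There is a finite measure $\pi$ on $[0,1]$, depending only on $\kappa$ and $A_0$, such that on crossings with gap length in $[21,30]$,*
$$T_+^1w\le\int T_+^t(w\,\delta_+^p)\,\pi(dt).$$

*Proof.* Put $t_k=\sum_{j\ge k}j^22^{1-j}$, and fix $k_0$ with $t_{k_0}\le1$. For $k\ge k_0$, let
$$\mathcal T_k=\{t_{k+1}+i2^{1-k}:0\le i<k^2\}\subset[t_{k+1},t_k).$$
Call $k$ *good* if $\delta_+(\omega^{+t})\ge2^{-k}$ for some $t\in\mathcal T_k$.

If $\omega^{+1}$ exists, it is a compact subset of $S$, so all large $k$ are good. Let $k\ge k_0$ be the least good index, with witness $t$. If $k>k_0$, then $k-1$ is not good. By Lemma 5.3(a), the conditional probability, given $\omega^{+t}$, that $k-1$ is not good and $\omega^{+1}$ exists is at most $\vartheta^{(k-1)^2}$.

Take a union bound over $(k,t)$ and apply (6.2) starting from $\omega^{+t}$. This gives
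$$T_+^1w\le C\sum_{k\ge k_0}\sum_{t\in\mathcal T_k}\vartheta^{(k-1)^2/2}\,2^{kp}\,T_+^t(w\,\delta_+^p).$$
The coefficients are summable. ∎

Orient loops in $\mathcal O$ so that they wind in the direction of increasing $x$. A *backward crossing* is one traversed from right to left. For any interval, the forward crossings outnumber the backward ones by exactly one.

**Lemma 6.2.** *For $n\le L/2$, the $\mathbb P^U$-probability of a backward crossing of $[x,x+n]$ is at most $Ce^{-cn}$.*

*Proof.* Let $\mathcal V_x\subset\mathcal O$ be the set of loops that meet both lines $y=\pm1/2$ over $[x-12,x+12]$. Consider intervals $J$ whose gap contains $(x-10,x+10)$ and is contained in $(x-11,x+11)$. The loops produced by Lemma 5.3(b) lie in $\mathcal V_x$ and cross $J$ only once. So Lemma 5.1 and (U1) give
$$\lambda_J(w\,\delta_+^p\delta_-^p)\le C\int_{\mathcal V_x}e^Ud\mu^\kappa.$$
Extension at $a$ does not change $\delta_-$. By (5.1) and Lemma 6.1, the same bound therefore holds for $\lambda_J(w\delta_-^p)$ when the gap starts at $x-10$. Repeating the argument at $b$, we get, for the interval $J_0$ with gap $(x-10,x+10)$,
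$$\lambda_{J_0}(w)\le C\int_{\mathcal V_x}e^Ud\mu^\kappa\le C\int_{\mathcal O}e^Ud\mu^\kappa.\tag{6.3}$$

Every $\eta\in\mathcal O$ contains a forward crossing $\omega$ of $J_0$. A backward crossing of $[x,x+n]$ ends over the gap and does not contain the tip $a$. So it is contained in the remainder $\xi$, which therefore reaches horizontal distance $n$ from $x$.

By Lemma 5.1, Lemma 5.3(c) and (U1), such loops have $e^U\mu^\kappa$-mass at most
$$C\lambda_{J_0}(w)\sum_{m\ge n-1}e^{C\sqrt m-cm}.$$
Now use (6.3). ∎

### Tame loops

Fix $r$ larger than a suitable constant, with $r\le L/10$, and put $\ell=r^{9/10}$. Call an arc or loop *tame* if it makes no backward crossing of any interval of length $\ell$ in $[-3r,3r]$. By Lemma 6.2 and a union bound,
$$\mathbb P^U(\eta\text{ is not tame})\le Cre^{-c\ell}.\tag{6.4}$$

From now on, crossings are tame and their gaps lie in $[-r,r]$. A tame loop contains exactly one crossing $\omega$ with a given gap, and the remainder $\xi$ stays within horizontal distance $\ell$ of that gap.

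A backward crossing of an interval of length $\ell$ cannot contain a tip of $\omega$ in its interior. Indeed, $a$ is the rightmost point of $\omega$ and $b$ is its leftmost point. Hence $\omega\cup\xi$ is tame exactly when $\omega$ and $\xi$ are both tame. The same holds for extensions.

Put
$$N(\omega)=E_\omega\big[e^{U(\omega\cup\xi)};\ \omega\cup\xi\in\mathcal O\text{ is tame}\big].$$
Steering as in Lemma 5.3(b) shows that $N(\omega)>0$. Let $Q_\omega$ be the corresponding normalized law of the loop. By Lemma 5.1, $Q_\omega$ is the conditional law given $\omega$ under $\mathbb P^U(\,\cdot\mid\text{tame})$.

Redefine $T_\pm^t$ by also discarding extensions that are not tame. Lemma 6.1 remains true with the same proof. The Markov property and reversibility give $T^t_\pm N=N$. They also show that $T_+$ and $T_-$ commute, because tame extensions at the two tips are disjoint initial and final segments of the same curve $\xi$.

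For short gaps, Lemma 5.3 and (U1) give $c\,w\,\delta_+^p\delta_-^p\le N\le Cw$. For gap length $22$, two applications of Lemma 6.1 then give
$$N=T_-^1T_+^1N\le C\,T_-^1T_+^1w\le C\iint T_+^tT_-^{t'}(w\,\delta_+^p\delta_-^p)\,\pi(dt)\pi(dt')\le CN .$$
Thus
$$N\asymp T_-^1T_+^1w\qquad\text{for gap length }22.\tag{6.5}$$

For $r/2\le s\le r$, call $(\omega,\omega')$ an *$s$-pair* if both crossings have gap $(-s,r)$ and they agree over $[r,2r]$.

**Lemma 6.3.** *Let $(\omega,\omega')$ be an $s$-pair, and let $\beta$ be the extension from $b$ to the line $x=-s+22$. The laws of $\beta$ under $Q_\omega$ and $Q_{\omega'}$ have a mutual density in $[1/C,C]$.*

*Proof.* Up to a constant factor, the density is
$$\frac{dP_{\omega'}}{dP_\omega}(\beta)\,\frac{N(\omega'\cup\beta)}{N(\omega\cup\beta)} .$$
Both laws are probability measures, so it suffices to bound the oscillation of the logarithm of this expression. Lemma 5.4(ii), with $I=[2r,L-s]$ and $I'=[-s+22,r+\ell]$, handles the first factor.

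For the second factor, let $\omega^*\in\{\omega,\omega'\}$, and fix one possible extension $\beta_0$. By (6.5),
$$N(\omega^*\cup\beta)\asymp\iint P_{\omega^*\cup\beta}(d\hat\beta)\,P_{\omega^*\cup\beta\cup\hat\beta}(d\alpha)\ w(\omega^*\cup\alpha\cup\beta\cup\hat\beta).$$
Here $\alpha$ and $\hat\beta$ range over the tame unit extensions at the two tips. The arc $\alpha$ lies over $[-s-\ell,-s+1]$, while $\beta$, $\beta_0$ and $\hat\beta$ lie over $[-s+21,r+\ell]$. All the gaps involved are short, so Lemma 5.4(ii) gives
$$P_{\omega^*\cup\beta}(d\hat\beta)\asymp P_{\omega\cup\beta}(d\hat\beta),\qquad P_{\omega^*\cup\beta\cup\hat\beta}(d\alpha)\asymp P_{\omega^*\cup\beta_0}(d\alpha).$$

We also have
$$w(\omega^*\cup\alpha\cup\beta\cup\hat\beta)\,w(\omega\cup\beta_0)\asymp w(\omega^*\cup\alpha\cup\beta_0)\,w(\omega\cup\beta\cup\hat\beta).$$
To see this, close each of the four crossings by two segments through the point $-s+11$. By (U1), this changes the weights by bounded factors. Then apply (U2) to $[2r,L-s+11]$ and $[-s+11,r+\ell]$.

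The double integral therefore factorizes up to constants, so $N(\omega^*\cup\beta)\asymp N_1(\omega^*)N_2(\beta)$ for some positive functions $N_1,N_2$. This handles the second factor. ∎

**Lemma 6.4.** *Let $|f|\le1$ depend only on the part of the loop over $[-r/4,r/4]$. Then $h(\omega)=Q_\omega(f)$ has oscillation at most $Cr^{-9/8}$ on the tame crossings with gap $(-r,r)$.*

*Proof.* Let $\Delta(s)$ be the supremum of $|h(\omega)-h(\omega')|$ over all $s$-pairs. Suppose that $s-4\ell\ge r/2$, and take an $s$-pair. By Lemma 6.3, we can couple $Q_\omega$ and $Q_{\omega'}$ so that the two extensions $\beta$ coincide with probability at least $c$.

Let $\tilde\omega,\tilde\omega'$ be the crossings with gap $(-s+4\ell,r)$ in the two loops. They always form an $(s-4\ell)$-pair. By the Markov property, $h(\omega)-h(\omega')$ is the expectation of $h(\tilde\omega)-h(\tilde\omega')$.

Suppose that the extensions $\beta$ coincide. By tameness, the arcs joining the forward tips to $\beta$ lie over $[-s-\ell,-s+2\ell]$. So $\tilde\omega,\tilde\omega'$ agree outside $I=[2r,L-s+2\ell]$. They therefore have the same set of tame completions $\xi$, and these all lie over $I'=[-s+3\ell,r+\ell]$.

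The intervals $I$ and $I'$ are at distance $\ell$. By Lemma 5.4(i) and (U2), the laws of $\xi$ under $Q_{\tilde\omega}$ and $Q_{\tilde\omega'}$ have mutual density $1+O(\ell^{-5/4})$. Since $f$ depends only on $\xi$, we obtain
$$\Delta(s)\le(1-c)\,\Delta(s-4\ell)+C\ell^{-5/4}.$$
Iterating gives
$$\Delta(r)\le2(1-c)^{\lfloor r/(8\ell)\rfloor}+C\ell^{-5/4}\le Cr^{-9/8}.$$
By symmetry, the same bound holds for two crossings that agree over $[-2r,-r]$.

Now let $\omega,\omega'$ be arbitrary tame crossings of $[r,L-r]$. Take $\omega$ up to its first visit to $x=3r$, take $\omega'$ after its last visit to $x=L-3r$, and join the two pieces by a segment. The result is a tame crossing. It agrees with $\omega$ over $[r,2r]$ and with $\omega'$ over $[-2r,-r]$. The triangle inequality finishes the proof. ∎

**Proof of (6.1).** We may assume that $x=0$ and that $d=|x-x'|$ is large. Take $r=d/5$.

Replace $X_0$ and $X_{x'}$ by their conditional expectations given the parts of the loop over $[-r/4,r/4]$ and over $[x'-r/4,x'+r/4]$, respectively. By (2.1), this changes each by $O(r^{-7/4})$. Conditioning on tameness changes the covariance by $O(re^{-c\ell})$, by (6.4).

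For tame loops, the second variable is determined by the crossing with gap $(-r,r)$. So Lemma 6.4 bounds the covariance by $Cr^{-9/8}$. ∎

This proves Proposition 2.1, and completes the proofs of Theorems 1 and 2 and Corollary 3.

## 7. Proof of Theorem 4

Extend $f$ from a fixed annulus $\mathbb A_\delta$ to a quasiconformal map $\Phi$ of the sphere. We use the notation of Section 3, and constants may now depend on $\Phi$.

The matrix $\mathsf B$ is bounded and supported in $\{|y|\ge\delta/\varepsilon\}$. So (3.1) gives $\|V^\pm\|_1\le C\varepsilon$. It also shows that the diagonal entries $v_n^\pm$ of $V^\pm$ in the basis $L^{-1/2}e^{in\varepsilon x}$ satisfy $|v_n^\pm|\le C\varepsilon|n|e^{-\delta|n|}$.

Let $g_n$ be the Fourier multiplier of $G_{\eta_0}-\mathbb EG_\eta$. It is the same for the two sides. The kernel of this operator is even and bounded by $C|x-x'|^{-2}$, so $|g_n-g_0|\le C|n|\varepsilon$. From (F1) and (3.5) we obtain
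$$\frac{24}{\mathbf c}\log\frac{M(f(\mathbb A_\varepsilon))}{M(\mathbb A_\varepsilon)}-I^L(f(S^1))=12\,g_0\sum_n(v_n^++v_n^-)+O(\varepsilon^2).$$
The upper bound follows. For the lower bound, we show that the sum is at least $c\varepsilon$ and that $g_0\ge c$.

*The sum.* For complex $v$ we have $|\nabla v|^2=2\operatorname{Jac}v+4|\bar\partial v|^2$. The integral of the Jacobian depends only on the boundary values and is unchanged by $\Phi$. Hence, for $n\ge0$,
$$v^+_{\pm n}=\frac4L\min\int_{\Phi(\Pi)}|\bar\partial v|^2\ge0,$$
where the minimum is over $v$ with $v\circ\Phi=e^{in\varepsilon x}$ on $\Gamma$.

For $n=1$, these boundary values are $e^{2\varepsilon}f^{-1}$, which is holomorphic up to $f(S^1)$. So the minimum is at least the corresponding minimum on $\Phi(\{|z|<1\})$ with boundary values $f^{-1}$. The latter does not depend on $\varepsilon$. The same holds on the other side, with $1/f^{-1}$.

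If both minima vanished, $f^{-1}$ would extend to a rational map of degree one, contrary to the hypothesis. Thus $v_1^++v_1^-\ge c\varepsilon$.

*The constant $g_0$.* Let $u$ be the bounded harmonic extension of $y|_\eta$ to both sides of $\eta$, and put $u_\pm=u(\pm i\infty)$. Above $\eta$, the integral of the Green's function over $\Gamma$ equals $\min(y,2)-u$. Averaging over $\Gamma$ gives
$$g_0=\mathbb Eu_+=\tfrac12\mathbb E(u_+-u_-).$$
The function $u-\max(-2,\min(y,2))$ vanishes on $\eta$, so
$$\int|\nabla u|^2=\int_{|y|<2}\partial_yu=L(u_+-u_-).$$

Every loop in $\mathcal O$ crosses $J_0$, so $\mu^\kappa(\mathcal O)\le\lambda_{J_0}(1)$. Thus (6.3) with $U=0$ gives $\mathbb P(\mathcal V_x)\ge c$.

On $\mathcal V_x$, the box $[x-13,x+13]\times[-2,2]$ contains two continua of diameter at least $1/4$, on which $u\ge1/4$ and $u\le-1/4$ respectively. The standard lower bound on condenser capacity shows that $u$ has energy at least $c$ in this box. Summing over $\lfloor L/26\rfloor$ such boxes with disjoint interiors gives $g_0\ge c$. ∎

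## References

[BB] R. Bass, K. Burdzy, A probabilistic proof of the boundary Harnack principle, *Seminar on Stochastic Processes 1989*, Birkhäuser, 1990.

[BJ] G. Baverez, A. Jego, The CFT of SLE loop measures and the Kontsevich–Suhov conjecture, preprint, 2024.

[Bi] C. Bishop, Weil–Petersson curves, β-numbers, and minimal surfaces, *Ann. of Math.* 202 (2025).

[CW] M. Carfagnini, Y. Wang, Onsager–Machlup functional for SLE$_\kappa$ loop measures, arXiv:2311.00209.

[D1] J. Dubédat, Duality of Schramm–Loewner evolutions, *Ann. Sci. Éc. Norm. Supér.* 42 (2009).

[D2] J. Dubédat, SLE and the free field: partition functions and couplings, *J. Amer. Math. Soc.* 22 (2009).

[Fa1] S. Fan, Onsager–Machlup functional for multiple SLEs, arXiv:2508.06815.

[Fa2] S. Fan, Cameron–Martin theorem for SLE welding measures, arXiv:2611.24875.

[FS] S. Fan, J. Sung, Quasi-invariance for SLE welding measures, preprint, 2025.

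[FL] L. Field, G. Lawler, Reversed radial SLE and the Brownian loop measure, *J. Stat. Phys.* 150 (2013).

[KS] A. Kemppainen, S. Smirnov, Random curves, scaling limits and Loewner evolutions, *Ann. Probab.* 45 (2017).

[La] G. Lawler, Hausdorff dimension of cut points for Brownian motion, *Electron. J. Probab.* 1 (1996).

[LSW] G. Lawler, O. Schramm, W. Werner, Conformal restriction: the chordal case, *J. Amer. Math. Soc.* 16 (2003).

[MW] J. Miller, H. Wu, Intersections of SLE paths: the double and cut point dimension of SLE, *Probab. Theory Related Fields* 167 (2017).

[RW] S. Rohde, Y. Wang, The Loewner energy of loops and regularity of driving functions, *Int. Math. Res. Not.* (2021).

[Sh] Y. Shen, Weil–Petersson Teichmüller space, *Amer. J. Math.* 140 (2018).

[SZ] L. Shepp, O. Zeitouni, A note on conditional exponential moments and Onsager–Machlup functionals, *Ann. Probab.* 20 (1992).

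[TT] L. Takhtajan, L.-P. Teo, Weil–Petersson metric on the universal Teichmüller space, *Mem. Amer. Math. Soc.* 183 (2006).

[W1] Y. Wang, Equivalent descriptions of the Loewner energy, *Invent. Math.* 218 (2019).

[W2] Y. Wang, A note on Loewner energy, conformal restriction and Werner's measure on self-avoiding loops, *Ann. Inst. Fourier* 71 (2021).

[Z1] D. Zhan, Reversibility of chordal SLE, *Ann. Probab.* 36 (2008).

[Z2] D. Zhan, SLE loop measures, *Probab. Theory Related Fields* 179 (2021).
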